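# Can a Polymorphic Type Be Larger than Itself?

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that two types of System F which are $\beta\eta$-retracts of each other must be isomorphic. We show that the conjecture holds in atomic System F, by erasure to simple types, and that it fails as soon as quantifiers may be instantiated with quantifier-free types. The construction behind the counterexample also encodes algebraic data types in pure System F together with their recursors. In particular, Gödel's System T has a translation into System F which preserves reduction on open terms, and in which $\mathsf{pred}(\mathsf{succ}\,x)$ reduces to $x$.

## 1 Introduction

System F can represent the usual inductive data types without any primitive constants [1]. The representation has a well-known weakness: it supports iteration, but it supports primitive recursion only on closed values. For Church numerals, $\mathsf{pred}(\mathsf{succ}\,x)=x$ holds when $x$ is a numeral and fails when $x$ is a variable. Girard counts this as a defect of the system [7, §11.5.1], and Parigot showed that Church numerals have no constant-time predecessor [10].

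Could a better encoding remove the defect? Spławski and Urzyczyn [15] showed that positive recursive types, with an unfolding operation that cancels folding, cannot be interpreted in System F by $\beta$-reductions. They conjectured that systems with recursors are not definable in F.

**Retractions.** Behind this question lies one about the size of types. A type $A$ is a *retract* of $B$, written $A\lhd B$, if there are terms $f:A\to B$ and $g:B\to A$ such that $g\circ f$ is $\beta\eta$-equal to the identity. A successor with a left inverse and a test for zero would make a type a proper retract of itself. Problem 21 of the TLCA list [20] records, next to a question on higher-order matching, the following conjecture about polymorphic types.

> **Conjecture.** If $A\lhd B$ and $B\lhd A$, then $A$ and $B$ are isomorphic.

**Atomic Polymorphism.** Pistone and Tranchini [12] study the fragment $\mathrm F_{\mathrm{at}}$ of Ferreira and Ferreira [6], in which quantifiers can be instantiated only with type variables. Such instantiations do not change the shape of a type, so $\mathrm F_{\mathrm{at}}$ erases to the simply typed $\lambda$-calculus $\mathrm{ST\lambda C}$. They use this to decide type-checking in $\mathrm F_{\mathrm{at}}$, and thereby to locate what goes wrong in stronger systems. A refinement of their erasure proves the conjecture for $\mathrm F_{\mathrm{at}}$, so a counterexample has to lie outside this fragment.

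**Contributions.** We settle the conjecture and determine where it starts to fail. We also show that recursors for natural numbers, lists and trees are definable in System F by $\beta\eta$-reductions. To our knowledge, no such encoding was known. Fig. 1 summarizes the results; $\mathrm F_1$ is the fragment with quantifier-free instantiations.

| | $\mathrm{ST\lambda C}$ | $\mathrm F_{\mathrm{at}}$ | $\mathrm F_1$ | $\mathrm F$ |
|---|---|---|---|---|
| Every retraction of a type into itself is invertible | yes | **yes** | **no** | **no** |
| Mutual retracts are isomorphic | yes | **yes** | **no** | **no** |
| Gödel's recursor is definable on open terms | no | **no** | not considered | **yes** |

*Figure 1. Entries in bold are proved in this paper.*

**Plan of the paper.** Section 2 fixes the systems and the terminology.

*Atomic retractions.* In Section 3 we refine the erasure of [12] so that it reflects equality. A finite-model argument then shows that no type of $\mathrm F_{\mathrm{at}}$ is a proper retract of itself.

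*The counterexample.* In Section 4 we construct types that can absorb an additional argument. The simplest instance is the pair

$$\forall X.\,X\to H\to X\qquad\text{and}\qquad\forall X.\,X\to X\to H\to X,$$

where $H=X\to(\forall Y.\,Y\to(Y\to X)\to(X\to Y)\to X)\to X$. These two types are retracts of each other and are not isomorphic.

*Primitive recursion.* In Section 5 we use the additional argument to access the immediate subtrees of a data value. This yields the recursors.

## 2 Retractions in System F and its Predicative Fragments

We work in Church-style System F, with types and terms

$$A,B::=X\mid A\to B\mid\forall X.A\qquad\qquad t,u::=x\mid\lambda x^A.t\mid tu\mid\Lambda X.t\mid tA.$$

In $tA$, the type $A$ is the *witness*. A term belongs to $\mathrm F_1$ if all its witnesses are quantifier-free (cf. [8]), and to $\mathrm F_{\mathrm{at}}$ if they are all variables. The reduction rules are

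$$(\lambda x.t)u\rightsquigarrow t[u/x],\qquad(\Lambda X.t)A\rightsquigarrow t[A/X],\qquad\lambda x.tx\rightsquigarrow t,\qquad\Lambda X.tX\rightsquigarrow t,$$

where in the two $\eta$-rules the bound variable is not free in $t$. We write $\twoheadrightarrow$ for many-step reduction and $\simeq$ for $\beta\eta$-equality.

A *long normal form* is a sequence of term and type abstractions followed by a body $v\,\xi_1\dots\xi_n$ of atomic type. Here $v$ is a variable, called the *head*, and each $\xi_i$ is a type or a long normal form. We use the standard fact that every term reaches a long normal form by $\beta$-steps and $\eta$-expansions, and that two terms of the same type are $\beta\eta$-equal exactly when their long normal forms coincide. These steps never lead out of $\mathrm F_{\mathrm{at}}$.

**Notation.** We let $I=\lambda x.x$ and $g\circ f=\lambda x.g(fx)$. For a possibly empty list $\vec B=B_1,\dots,B_n$, the type $\vec B\to A$ is $B_1\to\dots\to B_n\to A$, and similarly for $\lambda\vec b.t$ and $t\,\vec b$. Bound variables are chosen fresh, and evident type annotations are omitted.

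**Definition 2.1.** A *retraction pair* from $A$ to $B$ consists of terms $\Gamma\vdash f:A\to B$ and $\Gamma\vdash g:B\to A$, in some environment $\Gamma$, with $g\circ f\simeq I$. It is an *isomorphism pair* if also $f\circ g\simeq I$. A type $A$ is *Dedekind-finite* in a given system if every retraction pair from $A$ to $A$ in that system is an isomorphism pair.

Arbitrary environments are allowed, as in [20]. Our counterexample will use closed terms only, and will exclude isomorphisms in every environment.

**Lemma 2.2.** *In any of the three systems, if $A\lhd B$, $B\lhd A$ and $B$ is Dedekind-finite, then every retraction pair from $A$ to $B$ is an isomorphism pair.*

*Proof.* Let $(f,g)$ go from $A$ to $B$ and $(f',g')$ from $B$ to $A$, in a common environment. Then $(f\circ f',\,g'\circ g)$ is a retraction pair from $B$ to $B$. Hence $f\circ f'\circ g'\circ g\simeq I$, and

$$f\circ g\;\simeq\;f\circ g\circ f\circ f'\circ g'\circ g\;\simeq\;f\circ f'\circ g'\circ g\;\simeq\;I.\qquad\square$$

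## 3 Retractions in System $\mathrm F_{\mathrm{at}}$

The erasure of [12, §4] sends every type variable to a single base type $o$ and deletes quantifiers. We need to remember the witnesses as well. Since these are variables, they can be kept as term variables of type $o$, in line with the first-order reading of $\mathrm F_{\mathrm{at}}$ in [12, §3].

Choose a fresh variable $z_X:o$ for each type variable $X$, and let

$$|X|=o,\qquad|A\to B|=|A|\to|B|,\qquad|\forall X.A|=o\to|A|,$$

$$|x|=x,\quad|\lambda x^A.t|=\lambda x^{|A|}.|t|,\quad|tu|=|t|\,|u|,\quad|\Lambda X.t|=\lambda z_X.|t|,\quad|tY|=|t|\,z_Y.$$

Because $|A[Y/X]|=|A|$, a term $t:A$ of $\mathrm F_{\mathrm{at}}$ erases to a simply typed term $|t|:|A|$.

**Lemma 3.1.** *Let $\Gamma\vdash t:A$ and $\Gamma\vdash u:A$ in $\mathrm F_{\mathrm{at}}$. Then $t\simeq u$ iff $|t|\simeq|u|$.*

*Proof.* We have $|t[u/x]|=|t|[|u|/x]$ and $|t[Y/X]|=|t|[z_Y/z_X]$. So erasure preserves $\beta$-steps and $\eta$-expansions. It also sends long normal forms to long normal forms. It therefore suffices to show that a long normal form is determined by its environment, its type and its erasure.

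We argue by induction on the term. The type determines the initial abstractions, with their annotations. The erasure determines the head and the number of its arguments. Reading the arguments from left to right, the type of the head tells us whether the next one is a witness or a term. A witness $Y$ is recovered from $z_Y$. A term argument has a known type, so it is recovered by the induction hypothesis. $\square$

We use Statman's finite completeness theorem [16]: *if two simply typed terms of the same type have the same denotation in the full type hierarchy over every nonempty finite set, under every assignment, then they are $\beta\eta$-equal.*

**Theorem 3.2.** *Every type is Dedekind-finite in $\mathrm F_{\mathrm{at}}$.*

*Proof.* Let $f,g:A\to A$ satisfy $g\circ f\simeq I$. By Lemma 3.1, $|g|\circ|f|\simeq I$. In the full type hierarchy over a finite set, under any assignment, $|f|$ and $|g|$ denote maps $\varphi,\psi$ from a finite set to itself with $\psi\circ\varphi=\mathrm{id}$. Hence $\varphi\circ\psi=\mathrm{id}$. Statman's theorem gives $|f|\circ|g|\simeq I$, and Lemma 3.1 gives $f\circ g\simeq I$. $\square$

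Together with Lemma 2.2 this yields:

**Corollary 3.3.** *In $\mathrm F_{\mathrm{at}}$, mutual retracts are isomorphic.*

**Corollary 3.4.** *Let $z:N$ and $s,p:N\to N$ be terms of $\mathrm F_{\mathrm{at}}$ with $p(sx)\simeq x$ for a fresh variable $x$. Then $z\simeq s(pz)$. In particular, no term sends $z$ to true and $sx$ to false.*

Gödel's recursor defines both a predecessor and a test for zero, so it has no encoding in $\mathrm F_{\mathrm{at}}$.

**Remark 3.5.** A counterexample to the conjecture must meet two opposing requirements. By Corollary 3.3, it must instantiate some quantifier with a compound type. Yet the composite $g\circ f$ must normalize to the identity, whose long normal form has only atomic witnesses. We shall meet both by using *two* quantifiers. The outer one receives a compound type built from $X$, and an inner one is used to hand over $X$ itself.

## 4 Mutual Retracts Need Not Be Isomorphic

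Fix a type $C(Y)$ with a distinguished variable $Y$, and a list of types $\vec E$. The list is needed only in Section 5 and can be taken empty on a first reading. Define

$$\begin{aligned}
K(X)&=\forall Y.\;C(Y)\to(Y\to X)\to(X\to Y)\to X,\\
H(X)&=X\to K(X)\to X,\\
U&=\forall X.\;(\vec E\to X)\to H(X)\to X,\\
U^+&=\forall X.\;C(X)\to(\vec E\to X)\to H(X)\to X.
\end{aligned}$$

Thus $U^+$ is $U$ with one more argument. Our aim is to embed $U^+$ in $U$.

A term of type $U$ receives a type $X$, an initial state, and a handler $h:H(X)$. The handler takes a state and a continuation. It can pass to the continuation a type $Y$, a value of type $C(Y)$, and conversions between $Y$ and $X$.

The decoder will run such a term on two copies of $X$. A state in the first copy asks the handler to disclose the original type $X$ and the additional argument. A state in the second copy is forwarded to the original handler.

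**Transport along Conversions.** Let $i:S\to T$ and $p:T\to S$. For $k:K(S)$ and $h:H(S)$, define $k^{i,p}:K(T)$ and $h^{i,p}:H(T)$ by

$$\begin{aligned}
k^{i,p}&=\Lambda Z.\,\lambda c^{C(Z)}\,j^{Z\to T}\,q^{T\to Z}.\;i\,\big(k\,Z\,c\,(p\circ j)\,(q\circ i)\big),\\
h^{i,p}&=\lambda t^{T}\,k^{K(T)}.\;i\,\big(h\,(p\,t)\;k^{p,i}\big).
\end{aligned}$$

These are abbreviations, and they commute with substitution.

**Lemma 4.1.** *If $p(i\,v)\twoheadrightarrow v$ for a fresh variable $v:S$, then $(k^{i,p})^{p,i}\twoheadrightarrow k$.*

*Proof.* By $\beta$-reduction, $(k^{i,p})^{p,i}$ reduces to

$$\Lambda Z.\,\lambda c\,j\,q.\;p\Big(i\big(k\,Z\,c\;(\lambda z.\,p(i(j\,z)))\;(\lambda v.\,q(p(i\,v)))\big)\Big).$$

Three uses of the hypothesis give $\Lambda Z.\lambda c\,j\,q.\;k\,Z\,c\,(\lambda z.jz)(\lambda v.qv)$, which $\eta$-reduces to $k$. $\square$

**Encoding and Decoding.** For $f:U^+$ and $\vec e:\vec E$, define $\mathsf{enc}(f,\vec e):U$ by

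$$\mathsf{enc}(f,\vec e)=\Lambda X.\,\lambda x^{\vec E\to X}\,h^{H(X)}.\;h\,(x\,\vec e)\,\Big(\Lambda Y.\,\lambda c^{C(Y)}\,i^{Y\to X}\,p^{X\to Y}.\;i\,\big(f\,Y\,c\,(\lambda\vec y.\,p\,(x\,\vec y))\;h^{p,i}\big)\Big).$$

Here $h^{p,i}:H(Y)$. The term first calls the handler to obtain $Y$ and $c$, and then runs $f$ at $Y$.

For the decoder, the two copies of $X$ form the quantifier-free type

$$T=(X\to X)\to(X\to X)\to X.$$

It comes with maps $\iota_1,\iota_2:X\to T$ and $\pi:T\to X$, given by

$$\iota_1=\lambda v\,l\,r.\,l\,v,\qquad\iota_2=\lambda v\,l\,r.\,r\,v,\qquad\pi=\lambda t.\,t\,I\,I.$$

Both $\pi(\iota_1v)$ and $\pi(\iota_2v)$ reduce to $v$. Given $c:C(X)$, $x:\vec E\to X$ and $h:H(X)$, define $\hat x:\vec E\to T$ and $\hat h:H(T)$ by

$$\begin{aligned}
\hat x&=\lambda\vec y.\;\iota_1(x\,\vec y),\\
\hat h&=\lambda t^{T}\,k^{K(T)}\,l\,r.\;\;t\;\big(\lambda v.\;k\,X\,c\,\iota_2\,\pi\,l\,r\big)\;\big(\lambda v.\;r\,(h\,v\;k^{\pi,\iota_2})\big).
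\end{aligned}$$

In the second line, $l,r:X\to X$, the term $k\,X\,c\,\iota_2\,\pi$ has type $T$, and $k^{\pi,\iota_2}$ has type $K(X)$. Direct reduction gives, for all $w:X$ and $k:K(T)$,

$$\hat h\,(\iota_1w)\,k\;\twoheadrightarrow\;\lambda l\,r.\;k\,X\,c\,\iota_2\,\pi\,l\,r\;\twoheadrightarrow\;k\,X\,c\,\iota_2\,\pi,\tag{1}$$

$$\pi\big(\hat h\,(\iota_2w)\,k\big)\;\twoheadrightarrow\;\pi\big(\lambda l\,r.\;r\,(h\,w\,k^{\pi,\iota_2})\big)\;\twoheadrightarrow\;h\,w\,k^{\pi,\iota_2}.\tag{2}$$

Finally, for $u:U$, define $\mathsf{dec}(u):U^+$ by

$$\mathsf{dec}(u)=\Lambda X.\,\lambda c\,x\,h.\;\pi\,(u\,T\,\hat x\,\hat h).$$

The witness $T$ in this line is the only non-atomic witness in the whole construction.

**Theorem 4.2 (absorption).** *For all $f:U^+$ and $\vec e:\vec E$, we have $\mathsf{dec}(\mathsf{enc}(f,\vec e))\twoheadrightarrow f$.*

*Proof.* We first transport $\hat x$ and $\hat h$ back to $X$. For $\hat x$ we have

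$$\lambda\vec y.\,\pi(\hat x\,\vec y)\;\twoheadrightarrow\;\lambda\vec y.\,x\,\vec y\;\twoheadrightarrow\;x.\tag{3}$$

For $\hat h$, using (2), then Lemma 4.1, then $\eta$-reduction,

$$\hat h^{\pi,\iota_2}\;=\;\lambda v\,k.\;\pi\big(\hat h\,(\iota_2v)\,k^{\iota_2,\pi}\big)\;\twoheadrightarrow\;\lambda v\,k.\;h\,v\,(k^{\iota_2,\pi})^{\pi,\iota_2}\;\twoheadrightarrow\;\lambda v\,k.\;h\,v\,k\;\twoheadrightarrow\;h.\tag{4}$$

Now let $\kappa:K(T)$ be the term

$$\kappa=\Lambda Y.\,\lambda c'\,i\,p.\;i\,\big(f\,Y\,c'\,(\lambda\vec y.\,p\,(\hat x\,\vec y))\;\hat h^{p,i}\big).$$

The body of $\mathsf{dec}(\mathsf{enc}(f,\vec e))$ reduces as follows:

$$\begin{aligned}
\pi\big(\mathsf{enc}(f,\vec e)\,T\,\hat x\,\hat h\big)
&\twoheadrightarrow\pi\big(\hat h\,(\iota_1(x\,\vec e))\,\kappa\big)\\
&\twoheadrightarrow\pi\big(\kappa\,X\,c\,\iota_2\,\pi\big)&&\text{by (1)}\\
&\twoheadrightarrow\pi\Big(\iota_2\big(f\,X\,c\,(\lambda\vec y.\,\pi(\hat x\,\vec y))\;\hat h^{\pi,\iota_2}\big)\Big)\\
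&\twoheadrightarrow f\,X\,c\,x\,h&&\text{by (3) and (4).}
\end{aligned}$$

Hence the whole term reduces to $\Lambda X.\lambda c\,x\,h.\,f\,X\,c\,x\,h$, and by four $\eta$-steps to $f$. $\square$

**The Counterexample.** To separate $U$ from $U^+$ up to isomorphism it suffices to count arguments. For closed isomorphism pairs, the next lemma follows from the axiomatization of isomorphisms of Bruce and Longo [2]. In App. A we prove it directly, for arbitrary environments.

**Lemma 4.3.** *If there is an isomorphism pair in System F between $\forall X.A_1\to\dots\to A_n\to X$ and $\forall X.B_1\to\dots\to B_m\to X$, then $n=m$.*

**Theorem 4.4.** *There are closed types $U,U^+$ such that $U\lhd U^+$ and $U^+\lhd U$, both by closed terms of $\mathrm F_1$, while $U$ and $U^+$ are not isomorphic in System F.*

*Proof.* Take $\vec E$ empty and $C(Y)=Y$, so that

$$U=\forall X.\,X\to H(X)\to X,\qquad U^+=\forall X.\,X\to X\to H(X)\to X.$$

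By Theorem 4.2, $\lambda f.\mathsf{enc}(f)$ and $\lambda u.\mathsf{dec}(u)$ form a retraction pair from $U^+$ to $U$. Their witnesses are $T$ and type variables. A retraction pair from $U$ to $U^+$ is given by

$$\lambda u.\,\Lambda X.\lambda c\,x\,h.\;u\,X\,x\,h\qquad\text{and}\qquad\lambda f.\,\Lambda X.\lambda x\,h.\;f\,X\,x\,x\,h.$$

By Lemma 4.3 the two types are not isomorphic. $\square$

By Lemma 2.2 we deduce:

**Corollary 4.5.** *The type $U$ of Theorem 4.4 is not Dedekind-finite, either in $\mathrm F_1$ or in $\mathrm F$.*

## 5 Primitive Recursion in System F

A *signature* $\Sigma$ consists of finitely many constructors of the form

$$\mathbf c_j:\;\vec P_j\to(\vec B_{j1}\to\alpha)\to\dots\to(\vec B_{jm_j}\to\alpha)\to\alpha\qquad(1\le j\le n),$$

where $\vec P_j$ and $\vec B_{ji}$ are lists of System F types not containing $\alpha$. Examples are natural numbers, lists, binary trees, and infinitely branching trees such as Brouwer ordinals.

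Given a type $N$ standing for $\alpha$ and a result type $R$, the *step functions* of a recursion have the types

$$f_j:\;\vec P_j\to(\vec B_{j1}\to N)\to\dots\to(\vec B_{jm_j}\to N)\to(\vec B_{j1}\to R)\to\dots\to(\vec B_{jm_j}\to R)\to R.$$

A step function thus receives the subtrees themselves, as well as the results of the recursive calls on them. This is what distinguishes recursion from iteration.

**Theorem 5.1.** *For every signature $\Sigma$ there are a type $N$ of System F and term schemes $\mathsf{con}_j(\vec p,\vec a):N$ and $\mathsf{rec}_R(\vec f,u):R$, commuting with substitution, such that*

$$\mathsf{rec}_R\big(\vec f,\mathsf{con}_j(\vec p,\vec a)\big)\;\twoheadrightarrow\;f_j\;\vec p\;\vec a\;\big(\lambda\vec b.\,\mathsf{rec}_R(\vec f,a_1\vec b)\big)\dots\big(\lambda\vec b.\,\mathsf{rec}_R(\vec f,a_{m_j}\vec b)\big)$$

*for all types $R$ and all terms $\vec f,\vec p,\vec a$ of the appropriate types, open or closed. The number of steps is positive and depends only on $\Sigma$ and $j$.*

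*Proof.* A value will store its own Church encoding together with its immediate subtrees. Theorem 4.2 provides the room for them.

*The type.* Let $D$ be the usual encoding of $\Sigma$ [1]:

$$D=\forall Z.\,S_1(Z)\to\dots\to S_n(Z)\to Z,\qquad S_j(Z)=\vec P_j\to(\vec B_{j1}\to Z)\to\dots\to(\vec B_{jm_j}\to Z)\to Z.$$

Let $\vec G(Y)$ be the list of all types $\vec B_{ji}\to Y$, for $1\le j\le n$ and $1\le i\le m_j$, in a fixed order. We write $\vec g$ for a corresponding list of variables $g_{ji}$. Apply Section 4 with $\vec E$ the one-element list $D$ and with

$$C(Y)=D\to\vec G(Y)\to Y,$$

and let $N$ be the resulting type $U$. The definition is not circular, since neither $D$ nor $C(Y)$ mentions $N$.

*The selectors.* For $u:N$, define $\mathsf{shape}(u):D$ and $\mathsf{child}_{ji}(u):\vec B_{ji}\to N$ by

$$\begin{aligned}
\mathsf{shape}(u)&=\mathsf{dec}(u)\;D\;(\lambda d\,\vec g.\,d)\;I\;(\lambda v\,k.\,v),\\
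\mathsf{child}_{ji}(u)&=\lambda\vec b.\,\Lambda X.\,\lambda x\,h.\;\mathsf{dec}(u)\;X\;(\lambda d\,\vec g.\,g_{ji}\,\vec b)\;x\;h.
\end{aligned}$$

*The constructors.* Given $\vec p:\vec P_j$ and $a_i:\vec B_{ji}\to N$, let $\delta:D$ be the term

$$\delta=\Lambda Z.\,\lambda\vec s.\;s_j\;\vec p\;\big(\lambda\vec b.\,\mathsf{shape}(a_1\vec b)\,Z\,\vec s\big)\dots\big(\lambda\vec b.\,\mathsf{shape}(a_{m_j}\vec b)\,Z\,\vec s\big).$$

Then put

$$\mathsf{con}_j(\vec p,\vec a)=\mathsf{enc}\big(\Lambda X.\,\lambda c\,x\,h.\;c\;\delta\;\vec\gamma,\;\;\delta\big),$$

where $x:D\to X$ and the list $\vec\gamma:\vec G(X)$ is given by

$$\gamma_{ji}=\lambda\vec b.\;a_i\,\vec b\,X\,x\,h,\qquad\qquad\gamma_{j'i}=\lambda\vec b.\;x\,\delta\quad\text{for }j'\ne j.$$

Write $t$ for $\mathsf{con}_j(\vec p,\vec a)$. By Theorem 4.2, $\mathsf{dec}(t)\twoheadrightarrow\Lambda X.\lambda c\,x\,h.\,c\,\delta\,\vec\gamma$. Therefore

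$$\mathsf{shape}(t)\twoheadrightarrow\delta,\qquad\qquad\mathsf{child}_{ji}(t)\twoheadrightarrow\lambda\vec b.\,\Lambda X.\,\lambda x\,h.\;a_i\,\vec b\,X\,x\,h\twoheadrightarrow a_i.\tag{5}$$

*The recursor.* We iterate over the shape at the type $N\to R$, and pass the tree itself along as an argument. Define $\sigma_j:S_j(N\to R)$ by

$$\begin{aligned}
\sigma_j=\lambda\vec q\;r_1\dots r_{m_j}\,v.\;\;&f_j\;\vec q\;\;\mathsf{child}_{j1}(v)\dots\mathsf{child}_{jm_j}(v)\\
&\big(\lambda\vec b.\;r_1\,\vec b\,(\mathsf{child}_{j1}(v)\,\vec b)\big)\dots\big(\lambda\vec b.\;r_{m_j}\,\vec b\,(\mathsf{child}_{jm_j}(v)\,\vec b)\big),
\end{aligned}$$

and let

$$\mathsf{rec}_R(\vec f,u)=\mathsf{shape}(u)\;(N\to R)\;\vec\sigma\;u.$$

Abbreviate $\lambda\vec b.\,\mathsf{shape}(a_i\vec b)\,(N\to R)\,\vec\sigma$ by $\rho_i$. Using the first half of (5) and then the second, we get

$$\begin{aligned}
\mathsf{rec}_R(\vec f,t)&\twoheadrightarrow\delta\,(N\to R)\,\vec\sigma\,t\\
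&\twoheadrightarrow\sigma_j\;\vec p\;\rho_1\dots\rho_{m_j}\;t\\
&\twoheadrightarrow f_j\;\vec p\;\vec a\;\big(\lambda\vec b.\,\rho_1\,\vec b\,(a_1\vec b)\big)\dots\big(\lambda\vec b.\,\rho_{m_j}\,\vec b\,(a_{m_j}\vec b)\big).
\end{aligned}$$

Each $\rho_i\,\vec b\,(a_i\vec b)$ reduces to $\mathsf{shape}(a_i\vec b)\,(N\to R)\,\vec\sigma\,(a_i\vec b)$, which is literally $\mathsf{rec}_R(\vec f,a_i\vec b)$. This is the required reduction.

Finally, carry out this reduction once with variables in place of $R,\vec f,\vec p,\vec a$. Every other instance is obtained from it by substitution, and has the same length. $\square$

Take now the signature with one constant and one unary constructor. Write $\mathsf{zero}$ and $\mathsf{succ}(t)$ for the two constructors, and $\mathsf{rec}_R(a,f,t)$ for the recursor.

**Corollary 5.2.** *System F has a closed type $N$ of natural numbers for which*

$$\mathsf{rec}_R(a,f,\mathsf{zero})\twoheadrightarrow a,\qquad\qquad\mathsf{rec}_R(a,f,\mathsf{succ}(t))\twoheadrightarrow f\;t\;\mathsf{rec}_R(a,f,t)$$

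*for all terms $a,f,t$. Consequently:*

1. *Gödel's System T has a compositional translation into System F which sends each reduction step to a nonempty $\beta\eta$-reduction.*
2. *There is a predecessor with $\mathsf{pred}(\mathsf{zero})\twoheadrightarrow\mathsf{zero}$ and $\mathsf{pred}(\mathsf{succ}(t))\twoheadrightarrow t$, in a number of steps independent of $t$.*
3. *The numerals $\mathsf{succ}^n(\mathsf{zero})$ are pairwise $\beta\eta$-distinct.*

*Proof.* The two reductions are instances of Theorem 5.1.

For 1, send the base type of T to $N$, and send zero, successor and recursor to the three schemes. Variables, abstraction and application are translated as themselves. The translation commutes with substitution, so it preserves $\beta$-steps as well as the two recursion rules. Each scheme contains each of its arguments at least once, so a step inside an argument is simulated by at least one step.

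For 2, let $\mathsf{pred}(t)=\mathsf{rec}_N(\mathsf{zero},\lambda x\,y.x,\,t)$.

For 3, the recursor sends $\mathsf{succ}^n(\mathsf{zero})$ to the $n$-th Church numeral. $\square$

**Remark 5.3.** The bound on the number of steps concerns terms built with the constructors. We claim no such bound for their normal forms, or for a particular evaluation strategy. The reductions use $\eta$-steps, and $N$ has closed inhabitants that are not numerals.

## 6 Conclusion

**Related works.** Retractions between simple types were studied by Bruce and Longo [2], de'Liguoro, Piperno and Statman [3], Padovani [9], Regnier and Urzyczyn [14] and Stirling [17]. For simple types, the counting argument of Theorem 3.2 is an immediate use of Statman's theorem, and we do not claim it as new. Its extension to $\mathrm F_{\mathrm{at}}$ follows Pistone and Tranchini [12], who also observe that $\mathrm F_{\mathrm{at}}$ has finite models. Isomorphisms in System F are well understood [2, 5], and the head-variable argument of App. A is in the style of Dezani's analysis of invertible terms [4].

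The closest work on recursion is that of Spławski and Urzyczyn [15]. Their negative result rests on a depth invariant for embeddings under $\beta$-reduction, and does not apply to our $\beta\eta$-reductions. Earlier encodings with a one-step predecessor, such as those of Parigot [11] and of Stump and Fu [18], are typed with recursive types. Storing a Church encoding next to the immediate subterms is the idea of the embedded-iterator encoding of [18]. Recovering recursion from iteration and destructors, by iterating at a function type, is a known device as well. So is the transport of a type along a retraction pair, which is familiar from domain theory [19]. The new ingredient is Theorem 4.2, which takes over the role of the recursive type.

Another way to obtain the recursion equations is to strengthen equality, for instance by parametricity [13]. The equations of Section 5 hold by reduction alone.

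**Future work.** Our recursors cover strictly positive constructors. We have not settled the conjecture of [15] for arbitrary positive recursive types. A test case is whether some type $U$ satisfies $((U\to Z)\to Z)\lhd U$. Our decoder chooses the compound witness $T$ after it has received $X$. Under a double negation, the variable to be handed over becomes available only after that choice, so the construction does not apply.

It would also be of interest to find a measure on types that is monotone under polymorphic retractions. By Theorem 4.4, no such measure can distinguish all non-isomorphic types.

## A Proof of Lemma 4.3

Say that a term is *headed by* $v$ if $v$ is a free variable and is the head of its long normal form. We use two elementary facts.

- If $t$ is headed by $v$, then so is every application of $t$ to types and terms, and so is every substitution instance of $t$ that leaves $v$ untouched.
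- If the head of a long normal form is bound by one of its initial abstractions, then the same holds for the long normal forms of all its substitution instances.

Let $(f,g)$ be an isomorphism pair in an environment $\Gamma$, with both terms in long normal form. Write

$$f=\lambda x.\,\Lambda X.\,\lambda b_1\dots b_m.\,t,\qquad\qquad g=\lambda y.\,\Lambda X'.\,\lambda a_1\dots a_n.\,t'.$$

The head of $t$ must be $x$. Otherwise it would persist as the head of $f(gy)$, contradicting $f(gy)\simeq y$. Likewise the head of $t'$ is $y$. So $t=x\,S\,\vec M$ and $t'=y\,S'\,\vec N$ for some witnesses $S,S'$.

In the long normal form of $f(gy)$, the first argument of $y$ is $S'[S/X']$. This type must be $X$. Since $X$ is not free in $S'$, it follows that $S'=X'$ and $S=X$. Hence $\vec M$ consists of exactly $n$ terms and $\vec N$ of exactly $m$ terms. We now identify $X'$ with $X$.

Comparing arguments in $f(gy)\simeq y$ and in $g(fx)\simeq x$ gives, for all $j\le m$ and $i\le n$,

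$$N_j\big[\vec M[gy/x]\,/\,\vec a\big]\simeq b_j,\qquad\qquad M_i\big[\vec N[fx/y]\,/\,\vec b\big]\simeq a_i.$$

Consider the second equation. The head of $M_i$ cannot be $x$, a variable of $\Gamma$, or a variable bound in $M_i$, because any of these would survive the substitution. So $M_i$ is headed by some $b_{\mu(i)}$. In the same way, the first equation shows that $N_j$ is headed by some $a_{\nu(j)}$.

The left-hand side of the first equation is then headed by $b_{\mu(\nu(j))}$, so $\mu(\nu(j))=j$. Thus $\nu$ is injective and $m\le n$. By symmetry, $n\le m$. $\square$
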